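# Non-convex polynomial degrees: extremal functions, random zeros and approximation rates

Claude

*Autonomous unpublished manuscript*

## 1. Setting, previous results, and new results

Let $\Sigma$ be the standard simplex in $\mathbb R_+^d$. A *body* is a compact set $C$ with $c_0\Sigma\subset C\subset c_1\Sigma$ for some $c_0,c_1>0$. Throughout, $K\subset\mathbb C^d$ is compact and nonpluripolar. Put
$$P_n=\operatorname{Poly}(nC)=\operatorname{span}\{z^\alpha:\alpha\in nC\cap\mathbb Z^d\},\qquad m_n=\dim P_n\asymp n^d,$$
$$\Phi_n(z)=\max\{|p(z)|:p\in P_n,\ \|p\|_K\le1\},\qquad u_n=\tfrac1n\log\Phi_n,\qquad V=V_{C,K}=\limsup u_n.$$
A star denotes upper semicontinuous regularization. The set $K$ is *regular* if $V_K:=V_{\Sigma,K}$ is continuous. For $f$ continuous on $K$, let $r_C(f)=\limsup_n\big(\min_{p\in P_n}\|f-p\|_K\big)^{1/n}$.

Let $\tau$ be a Bernstein–Markov probability measure on $K$, so that $\|p\|_K\le M_n\|p\|_{L^2(\tau)}$ on $P_n$ with $M_n=e^{o(n)}$. Let $(p_{nj})_j$ be an orthonormal basis of $P_n$ in $L^2(\tau)$. Let $\xi_{nj}$ be independent copies of a complex random variable $\xi$ that is not almost surely constant. Set
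$$H_n=\sum_j\xi_{nj}p_{nj},\qquad v_n=\tfrac1n\log|H_n|.$$
Then $dd^cv_n$ is the normalized zero current of $H_n$.

### Previous results

For convex $C$, the sequence $u_n$ converges because $P_nP_m\subset P_{n+m}$. In that case Bloom–Levenberg (for $\Sigma$) and Bayraktar proved almost sure convergence of $v_n$. For regular $K$ and $R>1$, Bos–Levenberg proved that $r_C(f)\le1/R$ if and only if $f$ extends holomorphically to $\{V<\log R\}$.

Levenberg and Wielonsky [LW] study non-convex bodies that are closures of connected open sets. Their model is $C_p=\{x\in\mathbb R^d_+:\sum x_j^p\le1\}$ with $0<p<1$. Their Theorems 4.2 and 4.3 give, almost surely, $(\limsup v_n)^*=V$ and $v_n\to V$ in $L^1_{\rm loc}$, **assuming**:

* **(H1)** $u_n$ converges pointwise;
* **(H2)** $V$ is continuous;
* **(H3)** $\xi$ has a bounded density and $\mathbb P(|\xi|>R)=O(R^{-2})$.

For non-convex bodies they verify (H1) only for product sets $K$, in a situation where $V=V_K$. Whether (H1) always holds is the second of their four open questions. Their Theorems 3.7 and 3.10 compare $r_{C_p}$ with the rates for inscribed triangles, for functions $f(z)+g(w)$ and $f(zw)$ on product sets.

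The later work I know concerns convex exponent sets (Magnússon, Sigurðardóttir, Sigurðsson, Snorrason), or logarithmic moment conditions for the ordinary degree (Bloom, Dauvergne, Levenberg, following Ibragimov–Zaporozhets). I know of no later progress on (H1) for non-convex bodies. This account is from memory.

### New results

Consider the moment condition
$$\mathbb E(\log^+|\xi|)^{d+1}<\infty\tag{M}$$
and the geometric condition
$$\text{for each }\lambda\in(0,1)\text{ there is }\eta>0\text{ with }\lambda C+\eta\Sigma\subset C.\tag{S}$$

**Theorem A.** *Let $C$ be any body.*

1. *The identity $(\limsup v_n)^*=V^*$ on $\mathbb C^d$ holds almost surely if and only if (M) holds. If (M) fails, then almost surely a subsequence of $v_n$ tends to $+\infty$ almost everywhere.*
2. *If (M) holds and $\xi$ has a bounded density, then almost surely $v_n-u_n\to0$ in $L^1_{\rm loc}$. The zero currents converge almost surely if $u_n$ converges in $L^1_{\rm loc}$, and diverge almost surely otherwise.*
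3. *If (M) and (S) hold and $u_n$ converges in $L^1_{\rm loc}$, then almost surely $v_n\to V^*$ in $L^1_{\rm loc}$. No density is needed.*

Part 1 removes (H1) and (H2) from [LW, Theorem 4.2] and replaces (H3) by a necessary and sufficient condition.

Call $C$ *co-convex* if $C=\{x\in\mathbb R^d_+:\rho(x)\le1\}$, where $\rho$ is continuous, concave, homogeneous of degree one, and positive off $0$. Every $C_p$ with $0<p\le1$ is co-convex. The next theorem is the central result.

**Theorem B.** *If $C$ is co-convex and $K$ is convex, then $V$ is continuous and $u_n\to V$ locally uniformly on $\mathbb C^d$.*

This covers every convex body $K$ in $\mathbb R^d$ or $\mathbb C^d$. Co-convex bodies satisfy (S) by continuity of $\rho$, so Theorems A and B give the following.

**Corollary.** *For co-convex $C$ and convex $K$, we have $v_n\to V$ in $L^1_{\rm loc}$ almost surely if and only if (M) holds.*

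Some restriction on $C$ is necessary.

**Theorem C.** *There are a body $C\subset\mathbb R^2_+$, satisfying all the assumptions on $C$ in [LW], and a convex $K\subset\mathbb C^2$, such that $u_n$ diverges at every point of a nonempty open set. For Gaussian coefficients the zero currents diverge almost surely.*

For co-convex $C$, let $\mathcal T$ be the family of inscribed simplices $\{x\in\mathbb R_+^d:\ell(x)\le1\}$, with $\ell$ linear and $\ell\ge\rho$.

**Theorem D.** *Let $C$ be co-convex. Let $K$ be a product of planar sets, or a Reinhardt set (invariant under rotation of each coordinate). Then for every continuous $f$ on $K$,*
$$r_C(f)=\inf\Big\{\max_i r_{T_i}(f_i):\ f=f_1+\dots+f_k,\ \ T_i\in\mathcal T,\ \ k\ge1\Big\}.$$
*Moreover, $u_n\to\sup_{T\in\mathcal T}V_{T,K}$ pointwise.*

This extends the identity $r_{C_p}=\inf_Tr_T$, proved in [LW, Theorem 3.10] for $f(zw)$ on the bidisc, to a formula for all functions. If $K$ is also regular, the Bos–Levenberg theorem turns it into a two-sided Bernstein–Walsh theorem: for $R>1$, we have $r_C(f)<1/R$ exactly when $f$ is a finite sum of functions $f_i$ holomorphic near $\{V_{T_i,K}\le\log R\}$, with $T_i\in\mathcal T$.

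Section 7 answers the other three questions of [LW]. I do not decide whether (H1) holds for $C_p$ and *every* regular $K$.

## 2. Preliminaries

The $u_n$ are continuous and plurisubharmonic (psh), and $0\le u_n\le c_1V_K$. We use the following standard results [H, Kl].

**(F1)** A sequence of psh functions on $\mathbb C^d$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a psh function. If $w_n\to w$ in this sense, then $(\limsup w_n)^*=w$, and $\sup_Bw_n\to\sup_Bw$ for each ball $B$.

**(F2)** For a locally uniformly bounded above psh sequence, $(\limsup w_n)^*$ is psh or identically $-\infty$, and equals $\limsup w_n$ almost everywhere. Psh functions that agree almost everywhere are equal.

**(F3)** (Hörmander, Bombieri; [H, §4.4].) Let $\varphi\not\equiv-\infty$ be psh on $\mathbb C^d$. If $\theta$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\theta|^2e^{-\varphi}\le1$, then $\bar\partial g=\theta$ has a solution with $\int|g|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le1$. There is also an entire $f\not\equiv0$ with $\int|f|^2e^{-\varphi}(1+|\zeta|^2)^{-3d}<\infty$.

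For compact $L$, let $L_t$ be its closed $t$-neighbourhood. Let $h_L(\zeta)=\max_{x\in L}\operatorname{Re}(x\cdot\zeta)$, where $x\cdot\zeta=\sum x_j\zeta_j$.

**(F4)** If $L$ is compact and convex and $t>0$, there is $c=c(L,t)$ such that
$$|(p(\partial)E)(0)|\le c\,\|p\|_{L_t}\,\sup_{\mathbb C^d}|E|e^{-h_L}$$
for all polynomials $p$ and all entire $E$ for which the supremum is finite.

Indeed, the Ehrenpreis–Martineau theorem [H, Theorem 4.5.3] says that each such $E$ is the Laplace transform of an analytic functional carried by $L$. This gives a bound with a constant depending on $E$. The Banach–Steinhaus theorem, on the Banach space of these $E$, gives (F4).

Call $C$ a *lower set* if $y\in C$ whenever $0\le y\le x\in C$ coordinatewise. Co-convex bodies are lower sets, because $\rho(x+y)\ge\rho(x)+\rho(y)$.

**Lemma 1.** *Let $C$ be a lower set and $K$ regular. Put $\omega(t)=c_1\max_{K_t}V_K$, so that $\omega(t)\to0$ as $t\to0$. Then*
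$$\|p\|_{K_t}\le e^{n\omega(t)}\|p\|_K\quad(p\in P_n),\qquad |u_n(z)-u_n(z')|\le\omega(|z-z'|).$$
*In particular, (H2) holds.*

*Proof.* The first inequality follows from $u_n\le c_1V_K$. Since $C$ is a lower set, $P_n$ is translation invariant. If $\|p\|_K\le1$, then $p(\cdot+z'-z)\in P_n$ has norm at most $e^{n\omega(|z-z'|)}$ on $K$. Evaluating it at $z$ gives the second inequality. ∎

A convex nonpluripolar $K$ is regular. Indeed, it lies in no complex hyperplane, so each $x\in K$ belongs to an invertible complex affine image of the regular set $[0,1]^d$ contained in $K$. Hence $V_K^*=0$ on $K$, which is equivalent to regularity.

## 3. Proof of Theorem B

We cannot take powers of extremal polynomials, so we work with the dual problem. From an extremal measure of one degree $N$ we build a psh weight. Solving a $\bar\partial$-equation with this weight then gives estimates in all large degrees.

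By Lemma 1 it suffices to prove pointwise convergence. By translation invariance we may take the point to be $0$. If $0\in K$, then $u_n(0)=0$, so assume $0\notin K$. Put
$$h=h_K,\qquad R=\max_K|x|,\qquad A=c_1V_K(0),\qquad\langle\zeta\rangle=1+|\zeta|.$$
For $0<\varepsilon<c_0$ define
$$\sigma=\sigma(\varepsilon)=\inf\{\rho(x):x\in\mathbb R_+^d,\ \rho(x+y)\ge1\text{ for some }y\in\varepsilon\Sigma\}.$$
Uniform continuity of $\rho$ on compact sets gives $\sigma\to1$ as $\varepsilon\to0$. Fix $\varepsilon$ with $\sigma>0$. We will show that, for all sufficiently large $N$,
$$\limsup_{m\to\infty}u_m(0)\le\sigma^{-2}\big(u_N(0)+\varepsilon\big)+\omega(4\varepsilon).\tag{1}$$
Taking the lower limit in $N$, and then letting $\varepsilon\to0$, proves the theorem.

**Step 1: the weight.** Let $N\ge2/\varepsilon$ and $a=u_N(0)\le A$. By Hahn–Banach there is a complex measure $\mu$ on $K$, of total variation $e^{Na}$, with $\int p\,d\mu=p(0)$ for all $p\in P_N$. Let
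$$F(\zeta)=\int e^{Nx\cdot\zeta}\,d\mu(x).$$
The Taylor series of $F-1$ at $0$ contains only monomials $\zeta^\alpha$ with $\rho(\alpha)>N$. For every multi-index $\beta$,
$$|\partial^\beta F|\le(NR)^{|\beta|}e^{N(a+h)}.\tag{2}$$
Since $K$ is convex and $0\notin K$, the function $h$ is negative somewhere. So $F\to0$ along a ray, and $F$ is not constant. Define
$$G=\max_{1\le|\beta|\le\varepsilon N}\frac{|\partial^\beta F|}{(NR)^{|\beta|}},\qquad w=\frac1N\log G+\varepsilon\langle\zeta\rangle,\qquad U=\{w<0\}.$$
Then $w\not\equiv-\infty$ is psh and $w\le a+h+\varepsilon\langle\zeta\rangle$. The set $U$ is open. It contains $0$, because $\varepsilon\Sigma\subset C$ gives $G(0)=0$.

**Step 2: a cutoff that is locally constant on $U$.** We show that $|F|(U)$ is small, by a quantitative Sard argument in the spirit of Yomdin.

If $\sum|y_j|\le r\le1$, Taylor's formula and (2) give
$$|F(\zeta+y)-F(\zeta)|\le G(\zeta)e^{NRr}+e^{N(A+R|\zeta|)}\,r^{\varepsilon N}e^{NR}.$$
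The two terms bound the orders $1\le|\beta|\le\varepsilon N$ and $|\beta|>\varepsilon N$ respectively.

Choose $b$, independent of $N$, with $Re^{-b}\le\varepsilon/2$ and $\varepsilon b\ge A+R+\varepsilon$. Put $\gamma(\zeta)=e^{-N\varepsilon\langle\zeta\rangle/2}$. Taking $r=e^{-b\langle\zeta\rangle}$, we obtain
$$|F(\zeta+y)-F(\zeta)|\le2\gamma(\zeta)\qquad\text{if }\zeta\in U\text{ and }\textstyle\sum|y_j|\le e^{-b\langle\zeta\rangle}.\tag{3}$$

For integers $k\ge1$, let $U_k=U\cap\{k\le\langle\zeta\rangle<k+1\}$ and $\gamma_k=e^{-N\varepsilon k/2}$. A maximal $e^{-2bk}$-separated subset of $U_k$, in the $\ell^1$ norm, has at most $e^{b'k}$ points, where $b'$ depends only on $b$ and $d$. By (3), the $\gamma_k$-neighbourhood of $|F|(U_k)\subset\mathbb R$ has measure at most $6\gamma_ke^{b'k}$.

For all sufficiently large $N$ we have $\sum_k6\gamma_ke^{b'k}<1/3$. Fix any such $N$. Some $t\in[1/3,2/3]$ then lies in none of these neighbourhoods, so
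$$\big||F|-t\big|\ge\gamma\quad\text{on }U.$$
Define the locally Lipschitz function
$$\chi=\min\{1,(|F|-t)^+/\gamma\}.$$
It has three properties.

* On $U$ it takes only the values $0$ and $1$, so it is locally constant there. Since $F(0)=1$, it equals $1$ near $0$.
* Where $\chi\ne0$ we have $|F|>1/3$, so $a+h\ge-\varepsilon$ by (2).
* By (2), $|\nabla\chi|\le e^{c_N\langle\zeta\rangle}$ almost everywhere, for some constant $c_N$.

**Step 3: solving $\bar\partial$.** Let $\varphi=2n(w+\varepsilon|\zeta|)$. Since $\bar\partial\chi=0$ on $U$ and $w\ge0$ off $U$, for all large $n$ we have
$$\int|\bar\partial\chi|^2e^{-\varphi}\le\int e^{2c_N\langle\zeta\rangle-2n\varepsilon|\zeta|}\le1.$$
By (F3) there is $g$ such that $F_n=\chi-g$ is entire and
$$\int|g|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le1.\tag{4}$$
The Lipschitz function $\psi=a+\varepsilon+h+2\varepsilon|\zeta|$ satisfies $\varphi\le2n\psi$ and $\chi\le e^{n\psi}$. The mean value inequality on balls of radius $1/n$ therefore gives $|F_n|\le cn^d\langle\zeta\rangle^2e^{n\psi}$. Since $h_{K_{3\varepsilon}}=h+3\varepsilon|\zeta|$, the function $E_n(\zeta)=F_n(\zeta/n)$ satisfies
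$$|E_n|\le c'n^de^{n(a+\varepsilon)}\exp h_{K_{3\varepsilon}},\tag{5}$$
with $c'$ independent of $n$.

**Step 4: the Taylor series of $F_n$.** This is the computation behind Howald's description of monomial multiplier ideals. Near $0$ we have $g=1-F_n$. Suppose $\zeta^\alpha$ occurs in its Taylor series, and let $\mathbf 1=(1,\dots,1)$.

By concavity and homogeneity, there is a linear form $\ell(x)=\sum\ell_jx_j$ with $\ell\ge\rho$ and with equality at the interior point $\alpha+\mathbf1$. All $\ell_j$ are positive. For small $s>0$, consider the polydisc $\Delta_s=\{|\zeta_j|<s^{\ell_j}\text{ for all }j\}$.

If $\zeta^\kappa$ occurs in $\partial^\beta F$ with $1\le|\beta|\le\varepsilon N$, then $\rho(\kappa+\beta)>N$. Hence $\ell(\kappa)\ge\rho(\kappa)\ge\sigma N$. It follows that $\sup_{\Delta_s}G=O(s^{\sigma N})$ as $s\to0$, and (4) gives
$$\int_{\Delta_s}|g|^2=O(s^{2\sigma n}).$$
By orthogonality of monomials, this integral is at least a positive constant times $s^{2\ell(\alpha+\mathbf1)}$. So $\rho(\alpha+\mathbf1)\ge\sigma n$. Once $\varepsilon\sigma n\ge d$, the definition of $\sigma$ yields
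$$\rho(\alpha)\ge\sigma^2n.$$

**Step 5: conclusion.** For large $m$, take $n=\lfloor m/\sigma^2\rfloor+1$. By Step 4, $E_n-1$ contains no monomial with exponent in $mC$. Thus $(p(\partial)E_n)(0)=p(0)$ for $p\in P_m$. By (F4), (5) and Lemma 1,
$$|p(0)|\le c''n^de^{n(a+\varepsilon)}\|p\|_{K_{4\varepsilon}}\le c''n^de^{n(a+\varepsilon)+m\omega(4\varepsilon)}\|p\|_K,$$
with $c''$ independent of $m$ and $p$. This proves (1). ∎

## 4. Proof of Theorem A

Let $b_n(z)=\max_j|p_{nj}(z)|$. As in Bloom–Shiffman, Cauchy–Schwarz and the Bernstein–Markov inequality give
$$m_n^{-1/2}\Phi_n\le b_n\le M_n\Phi_n.\tag{6}$$
For each $\varepsilon>0$, condition (M) is equivalent to $\sum_nm_n\mathbb P(|\xi|>e^{\varepsilon n})<\infty$. So under (M), Borel–Cantelli and (6) give, almost surely,
$$v_n\le u_n+o(1)\quad\text{uniformly on }\mathbb C^d.\tag{7}$$
Since the law of $\xi$ has at least two points in its support, there are $r_0>0$ and $q<1$ with
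$$\mathbb P(|\xi-y|\le r_0)\le q\quad\text{for all }y\in\mathbb C.\tag{8}$$

**Part 1.** Assume (M). Fix $z$, and a deterministic subsequence along which $u_n(z)\to V(z)$. Condition on all coefficients of $H_n$ except one for which $|p_{nj}(z)|=b_n(z)$. Then (8) gives
$$\mathbb P\big(|H_n(z)|>r_0b_n(z)\big)\ge1-q.$$
These events are independent, so almost surely infinitely many occur along the subsequence. With (6) and (7), we get $\limsup v_n(z)=V(z)$ almost surely. By Fubini, almost surely this holds for almost every $z$. Now apply (F2).

Suppose (M) fails. The second Borel–Cantelli lemma gives $\limsup\frac1n\log\max_j|\xi_{nj}|=\infty$ almost surely. Take a closed ball $B\supset K$. Since $\|H_n\|_K\ge\|H_n\|_{L^2(\tau)}\ge\max_j|\xi_{nj}|$, the numbers $s_n=\sup_Bv_n$ tend to $\infty$ along a subsequence. Along it, $v_n-s_n\le c_1V_B$ and $\sup_B(v_n-s_n)=0$. By (F1), a further subsequence of $v_n-s_n$ has a finite limit almost everywhere. Along that subsequence, $v_n\to+\infty$ almost everywhere.

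**A criterion.** Given (7), to prove $v_n-u_n\to0$ in $L^1_{\rm loc}$ it suffices to show
$$\liminf_n\big(\sup_Bv_n-\sup_Bu_n\big)\ge0\tag{9}$$
for every open ball $B$ with rational centre and radius. Indeed, by (F1), each subsequence then has a further subsequence along which both $u_n$ and $v_n$ converge. The two psh limits have the same supremum on every such ball. By upper semicontinuity they are equal.

**Part 2.** Choose $z_n\in B$ with $u_n(z_n)\ge\sup_Bu_n-1/n$. Conditioning as above and using the density bound,
$$\mathbb P\big(|H_n(z_n)|\le b_n(z_n)/n\big)=O(n^{-2}).$$
Borel–Cantelli and (6) give (9).

It remains to show that convergence of $dd^cu_n$ forces convergence of $u_n$. Any two limit points $u,u'$ of $(u_n)$ then differ by a pluriharmonic function, and $0\le u,u'\le c_1V_K^*$. The difference has logarithmic growth, so it is constant. The constant is zero, because $V_K^*$ vanishes on $K$ outside a pluripolar set.

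**Part 3.** Fix $B$ and $\lambda\in(0,1)$. Put $s=\sup_BV^*=\lim_n\sup_Bu_n$ and $k=\lfloor\sqrt n\rfloor$. Choose $f\in P_{\lfloor\lambda n\rfloor}$ with
$$\|f\|_K\le1,\qquad\|f\|_B=e^{\lambda sn+o(n)}.$$
The Bernstein–Walsh inequality for a ball and Cauchy's estimate give $|\nabla f|\le cn\|f\|_B$ on $\overline B$. So $|f|\ge\frac12\|f\|_B$ on a ball of radius $c'/n$ inside $B$. For large $n$, choose points $x_1,\dots,x_k$ in that ball whose first coordinates are $n^{-2}$-separated.

Let $L_i(z_1)$ be the Lagrange polynomials for those first coordinates. They satisfy $\|L_i\|_K\le(c''n^2)^k=e^{o(n)}$. Condition (S) makes $C$ star-shaped about $0$, and gives $\lfloor\lambda n\rfloor C+k\Sigma\subset nC$ for large $n$. Hence $g_i=L_if/f(x_i)$ belongs to $P_n$, and
$$g_i(x_l)=\delta_{il},\qquad\|g_i\|_K\le D_n^{-1},\qquad D_n=e^{\lambda sn+o(n)}.$$
Expanding the $g_i$ in the orthonormal basis shows that the $k\times m_n$ matrix $X=(p_{nj}(x_i))$ has a right inverse $Y$ with entries of modulus at most $D_n^{-1}$.

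We now use a quantitative form of Odlyzko's subspace argument. Let $X_0$ be a $k\times k$ submatrix of $X$ whose determinant has maximal modulus, and let $J$ be its set of columns. By Cramer's rule, the entries of $X_0^{-1}X$ have modulus at most $1$. So the entries of $X_0^{-1}=(X_0^{-1}X)Y$ have modulus at most $m_n/D_n$.

Suppose $\|H_n\|_B\le r_0D_n/(km_n)$. Then all $k$ coordinates of $X_0^{-1}X(\xi_{nj})_j$ have modulus at most $r_0$. This vector equals $(\xi_{nj})_{j\in J}$ plus a function of the other coefficients. Conditioning on those and using (8), we get
$$\mathbb P\big(\|H_n\|_B\le r_0D_n/(km_n)\big)\le q^{\lfloor\sqrt n\rfloor}.$$
This is summable, so almost surely $\liminf\sup_Bv_n\ge\lambda s$. Letting $\lambda\uparrow1$ along a sequence gives (9). ∎

## 5. Proof of Theorem C

We use Turán's lemma (see [N]). There is an absolute constant $c\ge1$ such that every one-variable polynomial $Q$ with at most $m$ nonzero terms satisfies, for $0<\delta<1$,
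$$\max_{|t|=1}|Q(t)|\le(c/\delta)^{m-1}\max_{|t|=1,\ |t-1|\le\delta}|Q(t)|.$$

Put $g(s)=s\sin^2\frac1{1-2s}$ for $0\le s<\frac12$, and
$$O_1=\{x,y>0:\ x+y<1,\ \min(x,y)<\tfrac1{16}\},$$
$$O_2=\{x,y>0:\ x+y<\tfrac12,\ |x-g(x+y)|<\tfrac1{16}\}.$$
Both sets are open and connected, and they meet near $0$. Let $C=\overline{O_1\cup O_2}$. Then $\frac1{16}\Sigma\subset C\subset\Sigma$, and $C$ contains the unit segments of both axes.

Because $g$ oscillates, $C$ contains the whole segment $\{x,y\ge0:x+y=\frac12\}$. Every other slice $C\cap\{x+y=s\}$ lies in three intervals of total $x$-length at most $\frac14$.

Fix $0<\delta<1/c$ and let $K=\{|z_1|\le1,\ |z_2-z_1|\le\delta\}$.

*Even $n$.* Here $(z_2-z_1)^{n/2}\in P_n$. Hence $u_n\ge\frac12\log(1/\delta)$ on the nonempty open set
$$W=\{|z_1|<1,\ |z_2|<1,\ |z_1-z_2|>1\}.$$

*Odd $n$.* Let $p\in P_n$ with $\|p\|_K\le1$. Since $K$ is invariant under $z\mapsto e^{i\theta}z$, each homogeneous component $p_k$ satisfies $\|p_k\|_K\le1$. Since $k/n\ne\frac12$, it has at most $n/4+3$ terms. Apply Turán's lemma to $p_k(1,t)$. By homogeneity and the maximum principle, $|p_k|\le(c/\delta)^{n/4+2}$ on the unit bidisc. Summing over $k\le n$ gives
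$$u_n\le\tfrac14\log(c/\delta)+o(1)\quad\text{uniformly on }W.$$

Since $\frac14\log(c/\delta)<\frac12\log(1/\delta)$, the sequence $u_n$ diverges at every point of $W$, and also in $L^1_{\rm loc}$. Theorem A(2) gives the statement on zeros. ∎

## 6. Proof of Theorem D

Every compact set carries a Bernstein–Markov measure [BLPW]. For a product set, let $\tau$ be a product of such measures, and let $e_\alpha$ be the products of the one-variable orthonormal polynomials. For a Reinhardt set, average a Bernstein–Markov measure over the torus, and let $e_\alpha$ be the normalized monomials.

In both cases $\tau$ is Bernstein–Markov and $\|e_\alpha\|_K=e^{o(|\alpha|)}$. For every lower set $D$, the family $\{e_\alpha:\alpha\in nD\}$ is an orthonormal basis of $\operatorname{Poly}(nD)$.

Fix $\lambda\in(0,1)$. On $\{x\ge0:\sum x_j=1\}$, the continuous concave function $\rho$ is the infimum of its affine majorants, and these are restrictions of linear forms. By compactness there are finitely many linear forms $\ell_i\ge\rho$ with
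$$\lambda\min_i\ell_i\le\rho\quad\text{on }\mathbb R_+^d.\tag{10}$$
Let $T_i\in\mathcal T$ be the corresponding simplices.

*The rate formula.* The inequality "$\le$" follows by adding approximants. All rates are at most $1$, so for the reverse inequality we may suppose $r_C(f)<r<1$.

Let $c_\alpha=\langle f,e_\alpha\rangle$. Since $e_\alpha\perp P_n$ for $n<\rho(\alpha)$, we have $|c_\alpha|=O(r^{\rho(\alpha)})$. Thus $\sum c_\alpha e_\alpha$ converges absolutely and uniformly on $K$. Its sum is $f$: if $p_n\in P_n$ is a best approximant, then
$$\Big\|\sum_{\alpha\in nC}c_\alpha e_\alpha-p_n\Big\|_K\le M_n\|f-p_n\|_K\to0.$$
By (10), the multi-indices split into sets $\Lambda_i$ on which $\rho\ge\lambda\ell_i$. Put $f_i=\sum_{\alpha\in\Lambda_i}c_\alpha e_\alpha$. Truncating at $\ell_i(\alpha)\le n$ shows that $r_{T_i}(f_i)\le r^\lambda$. Now let $r\downarrow r_C(f)$ and $\lambda\uparrow1$.

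*The limit.* Each $T\in\mathcal T$ is convex and contained in $C$, so $\liminf u_n\ge V_{T,K}$. By (10), each $e_\alpha$ with $\alpha\in nC$ lies in some $\operatorname{Poly}(\lceil n/\lambda\rceil T_i)$. Hence (6) gives $\limsup u_n\le\lambda^{-1}\max_iV_{T_i,K}$. Let $\lambda\uparrow1$. ∎

## 7. The other three questions of [LW]

Let $\mathbb B$ be the closed unit ball of $\mathbb C^d$, with $d\ge2$.

**Question 3: are the functions $V_{C_p,\mathbb B}$ distinct for distinct $p$? Yes.** By Cauchy's estimates, $\Phi_n(z)$ is within a factor $m_n$ of $\max_{\alpha\in nC_p}|z^\alpha|/\|z^\alpha\|_{\mathbb B}$. Also $\|z^\alpha\|_{\mathbb B}=\prod(\alpha_j/|\alpha|)^{\alpha_j/2}$. At $z^0=(t,\dots,t)$ with $d^{-1/2}<t<1$, this gives
$$V_{C_p,\mathbb B}(z^0)=\max_{x\in C_p}\sum_jx_j\log\Big(t\sqrt{(x_1+\dots+x_d)/x_j}\Big).$$
The function being maximized is homogeneous of degree one, positive on the diagonal, and nonpositive on the axes. So a maximizer has at least two nonzero coordinates. If $p<p'\le1$, it can be dilated by a factor greater than one within $C_{p'}$. Hence $V_{C_p,\mathbb B}(z^0)$ is strictly increasing in $p\in(0,1]$.

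**Question 1: is $V_{C,K}$ the supremum of $\log|Q|/\deg_CQ$ over polynomials with $\|Q\|_K\le1$? No.** Here $\deg_CQ=\min\{n:Q\in P_n\}$. Linear forms have $C_p$-degree one. So for $K=\mathbb B$ and $p<1$, that supremum at $z^0$ is at least $\log|z^0|=V_{C_1,\mathbb B}(z^0)>V_{C_p,\mathbb B}(z^0)$.

**Question 4: is $V_{C_p,K}=\sup_{T\in\mathcal T}V_{T,K}$ for more general $K\subset\mathbb C^2$, such as the ball?** Theorem D proves this for the ball and all nonpluripolar Reinhardt sets. It fails in general.

**Proposition.** *For each $p\in(0,1)$, the identity fails for some finite union of closed balls in $\mathbb C^2$.*

*Proof.* We combine specialization of points, as in Nagata's work, with the Bombieri–Waldschmidt use of $L^2$ estimates.

Let $S=2\operatorname{area}(C_p)$. The inscribed triangles, including degenerate ones, form a compact family, and each has area less than $S/2$. So there are $S'<S$ and finitely many triangles $T_i$ with vertices $0,(\alpha_i,0),(0,\beta_i)$ and $0<\alpha_i\beta_i<S'$, such that each $T\in\mathcal T$ lies in some $T_i$. Take an integer $k$ so large that, with
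$$\nu=\sqrt{S'/k},\qquad a_i=\lceil\alpha_i/\nu\rceil,\qquad b_i=\lceil\beta_i/\nu\rceil,$$
we have $a_ib_i\le k$ for all $i$.

Consider a grid $\{P(z_1)=Q(z_2)=0\}$, where $P,Q$ have simple roots and degrees $a_i,b_i$. Expand a nonzero $f\in\operatorname{Poly}(nT_i)$ as $\sum f_{rs}P^rQ^s$, with $\deg_{z_1}f_{rs}<a_i$ and $\deg_{z_2}f_{rs}<b_i$. Nonzero terms have $(ra_i,sb_i)\in nT_i$, so $r+s\le n\nu$. Take one with $r+s$ minimal, and a grid point where $f_{rs}\ne0$. Since $(P,Q)$ are local coordinates there, $f$ vanishes there to order exactly $r+s$.

For each $n$ and $i$, injectivity of the map sending $f$ to its jets of order $\lfloor n\nu\rfloor$ at $k$ points is therefore a nonempty Zariski-open condition on the points. By Baire's theorem, some $k$-point set $Z$ satisfies all these conditions:
$$\text{each nonzero }f\in\operatorname{Poly}(nT_i)\text{ has order at most }n\nu\text{ at some point of }Z.\tag{11}$$

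Fix $\nu'$ with $\nu<\nu'<\sqrt{S/k}$, and a closed ball $B$ containing $Z_1$ and the unit bidisc. For large $n$, a dimension count gives a nonzero $f\in\operatorname{Poly}(nC_p)$ of order at least $n\nu'$ at every point of $Z$. For $0<\delta<1$, the Schwarz lemma gives $\|f\|_{Z_\delta}\le\delta^{n\nu'}\|f\|_B$. The set $Z_\delta$ is regular, so the equicontinuity in Lemma 1 yields
$$\max_BV_{C_p,Z_\delta}\ge\nu'\log(1/\delta).$$

Suppose the identity held for every $Z_\delta$. Then, for some $i$ and some sequence $\delta\to0$, the psh functions $w_\delta=V_{T_i,Z_\delta}-\max_BV_{T_i,Z_\delta}$ would be at most $\nu'\log\delta$ on $Z_\delta$. They have maximum $0$ on $B$, and
$$w_\delta\le V_{T_i,B}\le\max(0,\alpha_i\log|z_1|,\beta_i\log|z_2|).$$
By the three circles theorem, $w_\delta(z)\le\nu'\log|z-x|$ for $x\in Z$ and $\delta\le|z-x|\le1$. By (F1), a subsequence converges to a psh function $w$ with the same growth bound and with $w\le\nu'\log|z-x|$ near each $x\in Z$.

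By (F3) there is a nonzero entire $f$ with $\int|f|^2e^{-2nw}(1+|z|^2)^{-6}<\infty$. Integrating over $\{|z_1|<s^{1/\alpha_i},\,|z_2|<s^{1/\beta_i}\}$ and letting $s\to\infty$ shows that $f\in\operatorname{Poly}((n+c)T_i)$, for an integer $c$ independent of $n$. Integrating over small balls shows that $f$ has order at least $n\nu'-2$ at every point of $Z$. For large $n$ this contradicts (11). ∎

## References

* T. Bayraktar, *Zero distribution of random sparse polynomials*, Michigan Math. J. (2017).
* T. Bloom, D. Dauvergne, N. Levenberg, *Random polynomials in several complex variables*, J. Anal. Math.
* T. Bloom, N. Levenberg, *Random polynomials and pluripotential-theoretic extremal functions*, Potential Anal. (2015).
* [BLPW] T. Bloom, N. Levenberg, F. Piazzon, F. Wielonsky, *Bernstein–Markov: a survey*, Dolomites Res. Notes Approx. (2015).
* T. Bloom, B. Shiffman, *Zeros of random polynomials on $\mathbb C^m$*, Math. Res. Lett. (2007).
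* L. Bos, N. Levenberg, *Bernstein–Walsh theory associated to convex bodies and applications to multivariate approximation theory*, Comput. Methods Funct. Theory (2018).
* [H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed. For (F1), see also his *Notions of Convexity*, §3.2.
* [Kl] M. Klimek, *Pluripotential Theory*, Oxford, 1991.
* [LW] N. Levenberg, F. Wielonsky, *Polynomials associated to non-convex bodies*, arXiv, April 2021.
* [N] F. Nazarov, *Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type*, Algebra i Analiz (1993).
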